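\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\title{Higher secant varieties of weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conditions that general double points of $\PP(1,a_1,\dots,a_n)$, with $a_1\le\dots\le a_n$, impose on forms of degree $d$. We prove that their number is the expected one, for any number of points, when $d\ge(n+6)a_n$. The least constant that can replace $n+6$ is asymptotic to $n/\log n$. For $n=2$ we list all the exceptions. For $n\ge3$ the results follow from a non-defectivity criterion for arbitrary linear systems generating $6$-jets, which is sharp up to an additive constant depending only on $n$.
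\end{abstract}

\section*{Introduction}

Let $X\subset\PP^{N-1}$ be an irreducible variety of dimension $n$. A count of parameters predicts that its secant variety $\sigma_s(X)$ has dimension $\min\{N,s(n+1)\}-1$, and $X$ is called defective if this fails for some $s$. By Terracini's Lemma, the question is whether $s$ general double points impose the expected number of conditions on the hyperplane sections of $X$. For Veronese varieties the answer is the theorem of Alexander and Hirschowitz \cite{AH}; see also \cite{BO}.

In this paper the variables have weights $1=a_0\le a_1\le\dots\le a_n$. Setting $x_0=1$, forms of degree $d$ become the polynomials spanned by the monomials
\[
x_1^{e_1}\cdots x_n^{e_n},\qquad a_1e_1+\dots+a_ne_n\le d.
\]
Thus we are interpolating values and gradients with polynomials of anisotropic degree.

The problem of extending the Alexander--Hirschowitz Theorem to weighted projective spaces was taken up by Roshan-Zamir \cite{RZ}. She settled the case of simple points, gave an inductive procedure for double points, showed that $\PP(1,2,3)$ has no exceptions, and obtained a sufficient bound on the degree for a family of planes. To our knowledge, no explicit bound was available for arbitrary $n$ and arbitrary weights.

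Several more general results bear on the problem. The asymptotic theorem of \cite{AH2} treats sufficiently high powers of an ample line bundle on a fixed variety. For toric varieties there are tropical lower bounds \cite{Dr}; see also \cite{MST}. An argument going back to \AA dlandsvik \cite{Ad}, and developed by Taveira Blomenhofer and Casarotti \cite{BC,BC2}, gives the expected dimension for many varieties, except for a short interval of values of $s$ around $N/(n+1)$. For Segre--Veronese varieties with all degrees at least $3$, that interval was closed in \cite{ABGO} by the differential Horace method, after the case of two factors had been treated in \cite{GO} by collisions of points.

The main result of this paper is Theorem \ref{main}, which closes the interval for a large class of linear systems on arbitrary varieties. We let a group of double points collide, the size of the group depending only on $n$. The plan of comparing the limit with two fat points of consecutive multiplicities is due to Galuppi and Oneto \cite{GO}. The new ingredient is Proposition \ref{local}, an interpolation theorem for quintics together with an \emph{arbitrary} space of sextics of a prescribed dimension. We prove it by specializing points to a hyperplane, so that both trace and residual are governed by the classical Alexander--Hirschowitz Theorem. The freedom in the space of sextics absorbs the error left by \AA dlandsvik's argument.

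More precisely, let $N_j(d)$ be the number of monomials of degree $d$ in $x_0,\dots,x_j$, and put
\[
\Delta=N_n(d)-\max_{0\le j<n}\frac{n+1}{j+1}\,N_j(d).
\]
For $n\ge3$ and $d\ge6a_n$ we prove that all secant varieties have the expected dimension if $\Delta\ge\binom{n+6}{6}$, and that some secant variety does not if $\Delta<-n$ (Theorem \ref{criterion}). Let $\mu(n)$ be the least positive integer such that there are no exceptions for $d\ge\mu(n)a_n$, whatever the weights. We deduce (Theorems \ref{threshold} and \ref{planes}) that
\[
\mu(2)=5,\qquad \mu(n)\le n+6,\qquad \mu(n)=(1+o(1))\frac{n}{\log n}.
\]
So, unlike in the classical case, no threshold works in all dimensions. For planes $\PP(1,b,c)$ we obtain the complete list of exceptions, as a short consequence of Terracini's classification of defective surfaces. For $n\ge3$ we do not obtain a complete list. What remains undecided is described in Remark \ref{left}.

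\section{Preliminaries and Notation}\label{prelim}

We work over $\CC$. Throughout, $V$ is a vector space of finite dimension $N$ of regular functions on a smooth irreducible affine variety $\Omega$ of dimension $n$. A function is \emph{singular} at a point if it vanishes there together with its differential.

\begin{defi}
We denote by $V_s\subset V$ the space of functions singular at $s$ general points $P_1,\dots,P_s$. We say that $V$ is \emph{regular} if
\[
\dim V_s=\max\{0,\,N-(n+1)s\}\quad\text{for every }s.
\]
We say that $V$ \emph{generates $k$-jets} at $P$ if $V\to\mathcal O_P/\mathfrak m_P^{k+1}$ is surjective.
\end{defi}

Let $X\subset\PP(V^*)$ be the closure of the image of $\Omega$, and let $\sigma_s(X)$ be the closure of the union of the spans of $s$ points of $X$. Terracini's Lemma gives $\dim\sigma_s(X)=N-1-\dim V_s$. So if $\dim X=n$, then $V$ is regular exactly when $X$ is not defective.

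\begin{defi}
The \emph{rank} $\rk U$ of a subspace $U\subset V$ is the number of conditions that one general double point imposes on $U$. For $0\le i\le n+1$ we set
\[
h_i(V)=\max\{\dim U : U\subset V,\ \rk U\le i\}.
\]
We call $V$ \emph{balanced} if $h_i(V)\le iN/(n+1)$ for $1\le i\le n$.
\end{defi}

Note that $h_0(V)=0$ and $h_{n+1}(V)=N$, and that $h_1(V)=1$ if $V\ne0$. A subspace of rank at most $i$ loses at most $i$ dimensions at each double point. Hence
\begin{equation}\label{obvious}
\dim V_s\ge\max_{0\le i\le n+1}\{h_i(V)-is\}.
\end{equation}

We will use two classical theorems.

\begin{theorem}[\cite{AH}, \cite{BO}]\label{AH}
For $e\ge3$, $k$ general double points of $\PP^n$ impose $\min\{k(n+1),\binom{n+e}{e}\}$ conditions on forms of degree $e$, unless $(n,e,k)$ is one of $(2,4,5)$, $(3,4,9)$, $(4,4,14)$, $(4,3,7)$.
\end{theorem}

\begin{theorem}[Terracini; see {\cite[Theorem 1.3]{CC}}]\label{surfaces}
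Suppose that $n=2$, that $X$ is a surface and that $V$ is not regular. Let $s$ be the least integer with $\dim V_s>\max\{0,N-3s\}$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $N=3s$ and $X$ is the $2$-Veronese embedding of a surface of minimal degree in $\PP^s$.
\item[(ii)] $X$ lies in a cone over a curve, in such a way that $V$ has a subspace of rank $2$, codimension at most $s-1$ and dimension at least $2s+1$.
\end{enumerate}
\end{theorem}

The next lemma is a case of the differential Horace method \cite{AH2}. We include a proof because we apply it to incomplete linear systems.

\begin{lemma}[Horace]\label{horace}
Let $U$ be a space of forms of a fixed degree on $\PP^n$. Let $H=\{y=0\}$ be a hyperplane, $Z$ a zero-dimensional scheme, and $P_1,\dots,P_k$ distinct points of $H$ outside $Z$. Assume that:
\begin{enumerate}
\item[(i)] every $f\in U$ that vanishes on $Z\cap H$ and at all the $P_i$ is divisible by $y$;
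\item[(ii)] if $yg\in U$ vanishes on $Z$ and $g|_H$ is singular at all the $P_i$, then $g=0$.
\end{enumerate}
Then no nonzero form of $U$ vanishes on $Z$ and is singular at $k$ general points of $\PP^n$.
\end{lemma}

\begin{proof}
Choose affine coordinates $(x,y)$ in which $P_i=(\xi_i,0)$. Suppose the conclusion fails. By semicontinuity, for each small $\eta\neq0$ there is $f_\eta\in U$ of norm one that vanishes on $Z$ and is singular at all the points $(\xi_i,\eta)$. Along a sequence $\eta\to0$ we may assume that $f_\eta\to f\ne0$. Then $f$ vanishes on $Z$.

Taylor's formula at $(\xi_i,\eta)$ gives $f_\eta(\xi_i,0)=O(\eta^2)$. By (i), evaluation at the $P_i$ is injective on the restrictions to $H$ of the forms of $U$ vanishing on $Z$. Hence $f_\eta(x,0)=O(\eta^2)$ coefficientwise.

Write $f_\eta=f_\eta(x,0)+yg_\eta$. Then $g_\eta\to g$, where $f=yg$. Letting $\eta\to0$ in the equations
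\[
\partial_yf_\eta(\xi_i,\eta)=0,\qquad \eta^{-1}\partial_xf_\eta(\xi_i,\eta)=0,
\]
we get $g(\xi_i,0)=0$ and $\partial_xg(\xi_i,0)=0$. This contradicts (ii).
\end{proof}

Now put $r_t=\rk V_t=\dim V_t-\dim V_{t+1}$. The sequence $r_0,r_1,\dots$ is non-increasing and eventually zero. The following lemma is the stationarity argument of \cite{Ad,BC,BC2}, written in terms of the numbers $h_i$.

\begin{lemma}\label{stationary}
If $r_t=r_{t+1}=i$, then $\dim V_t=h_i(V)-it$.
\end{lemma}

\begin{proof}
By \eqref{obvious} it suffices to prove the inequality $\le$. This is clear for $t=0$, so let $t\ge1$. Let $T_P\subset V^*$ be the span of the value and the first derivatives at $P$. For general points, the space
\[
K=T_Q\cap(T_{P_1}+\dots+T_{P_t})
\]
has dimension $r_0-i$. So does the space $T_Q\cap(T_{P_1}+\dots+T_{P_{t+1}})$, which contains it. The two are therefore equal, and $K$ is unchanged when any $P_j$ is replaced by $P_{t+1}$. It follows that $K=K_Q$ depends only on $Q$.

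Let $U\subset V$ be the annihilator of the span of the spaces $K_Q$, for $Q$ general. Finitely many general $K_Q$ already give this span, so $V_t\subset U$ for general $P_1,\dots,P_t$. Since $K_Q\subset T_Q$ vanishes on $U$, we have $\rk U\le i$, and so $\dim U\le h_i(V)$.

Finally $U_t=V_t$. For $\tau<t$ the space $U_\tau$ contains $V_t$, so it has rank at least $i$. Thus $\dim V_t\le\dim U-it$.
\end{proof}

\begin{corol}\label{approx}
Equality holds in \eqref{obvious} for all but at most $n+1$ values of $s$. If $V$ is balanced, then for every $t$
\begin{align}
\dim V_t&\le\max\Big\{N-(n+1)t,\ \tbinom n2\Big\},\label{under}\\
\dim V_t&\le\max\Big\{0,\ N-(n+1)t+\tbinom n2\Big\}.\label{over}
\end{align}
\end{corol}

\begin{proof}
The first claim holds because the sequence $(r_t)$ drops at most $n+1$ times.

Let $V$ be balanced, and suppose that $r_t=r_{t+1}=i$ with $1\le i\le n$. Put $x=N-(n+1)t$. By Lemma \ref{stationary},
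\[
\max\{x,1\}\le\dim V_t=h_i(V)-it\le\frac{i}{n+1}\,x,
\]
which is impossible. So the terms of $(r_t)$ lying between $1$ and $n$ are distinct.

Both inequalities are clear if $V_t=0$ or $\dim V_t=N-(n+1)t$. Otherwise $1\le r_t<r_{t-1}\le n$, and
\[
\dim V_t=r_t+r_{t+1}+\dots\le(n-1)+\dots+1=\tbinom n2 .
\]
Moreover $\dim V_t-N+(n+1)t=\sum_{\tau<t}(n+1-r_\tau)$. The nonzero terms of this sum are distinct integers between $1$ and $n-1$, which gives \eqref{over}.
\end{proof}

\section{Linear systems generating $6$-jets}\label{general}

In this section $n\ge3$. Let $R_e$ be the space of forms of degree $e$ in $n$ variables, and let $R_{\le5}=R_0\oplus\dots\oplus R_5$. Define integers $\gamma$ and $v$ by
\begin{equation}\label{gamma}
(n+1)v=\binom{n+5}{5}+\gamma,\qquad \binom n2\le\gamma\le\binom{n+1}2 .
\end{equation}
They exist and are unique, since the range for $\gamma$ consists of $n+1$ consecutive integers.

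\begin{propos}\label{local}
Let $C\subset R_6$ be any subspace of dimension $\gamma$. Then no nonzero polynomial of $R_{\le5}\oplus C$ is singular at $v$ general points of $\CC^n$.
\end{propos}

\begin{proof}
Let $H=\{y=0\}$ be the hyperplane at infinity of $\PP^n$. We first prove the following statement.

\medskip
\noindent$(*)$ \emph{A quintic form that is singular at $v-\gamma$ general points of $\PP^n$, and whose restriction to $H$ is singular at $\gamma$ general points of $H$, is zero.}
\medskip

Write $\binom{n+4}{5}=nu+\varepsilon$ with $0\le\varepsilon<n$, and put $t=v-u-\varepsilon$. By \eqref{gamma},
\begin{equation}\label{t}
(n+1)t=\binom{n+4}{4}-(u-\gamma)-n\varepsilon .
\end{equation}
We claim that
\begin{equation}\label{numerics}
u-\gamma\ge\varepsilon\qquad\text{and}\qquad(n+1)t\ge\binom{n+3}{3}.
\end{equation}
The quadruple $(\gamma,u,\varepsilon,t)$ equals $(4,7,0,8)$ for $n=3$ and $(9,14,0,13)$ for $n=4$, so the claim holds in these cases. For $n\ge5$ we have $(n+1)(n+2)(n+4)\ge60n$, that is,
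\[
\frac1n\binom{n+4}5\ge\binom{n+1}2+n.
\]
Hence $u\ge\gamma+n$. Also $u\le\frac{n+4}{5n}\binom{n+3}4$, so
\[
\binom{n+3}4-u\ge\frac{(n-1)(n+1)(n+2)(n+3)}{30}\ge n(n-1)\ge n\varepsilon .
\]
Together with \eqref{t}, this proves \eqref{numerics}.

Let $Z$ be the union of
\begin{itemize}
\item $\gamma$ general double points of $H$, as subschemes of $H$;
\item $u-\gamma$ double points of $\PP^n$ supported at general points of $H$;
\item $t$ general double points of $\PP^n$.
\end{itemize}
We apply Lemma \ref{horace} to the space of all quintics, to $Z$, and to $\varepsilon$ general points $P_1,\dots,P_\varepsilon$ of $H$.

The trace $Z\cap H$ consists of $u$ general double points of $H\simeq\PP^{n-1}$. By Theorem \ref{AH} it leaves a space of quintics on $H$ of dimension $\varepsilon$. No nonzero member of this space vanishes at all the $P_i$. This is hypothesis (i).

For hypothesis (ii), let $G$ be the space of quartics that are singular at the $t$ points and whose restriction to $H$ is singular at the $P_i$. Since $\varepsilon<n$, these $t+\varepsilon$ points are general in $\PP^n$ up to a projective transformation. By \eqref{t} and \eqref{numerics}, $(n+1)(t+\varepsilon)\le\binom{n+4}4$. The values of $t$ found above for $n=3,4$ are not exceptional. So by Theorem \ref{AH} the $t+\varepsilon$ double points impose independent conditions on quartics. The conditions defining $G$ are among these, and therefore
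\[
\dim G=\binom{n+4}4-(n+1)t-n\varepsilon=u-\gamma.
\]
By \eqref{numerics} and Theorem \ref{AH}, no nonzero cubic is singular at the $t$ points. Hence $G$ restricts injectively to $H$, and no nonzero element of $G$ vanishes at $u-\gamma$ general points of $H$. But if $yg$ vanishes on $Z$ and $g|_H$ is singular at the $P_i$, then $g$ is such an element. This proves (ii).

Thus no nonzero quintic vanishes on $Z$ and is singular at $\varepsilon$ further general points. Since $(u-\gamma)+t+\varepsilon=v-\gamma$, statement $(*)$ follows by semicontinuity.

Now homogenize $R_{\le5}\oplus C$ to the space of sextics
\[
U=C\oplus y\cdot H^0(\PP^n,\mathcal O(5)).
\]
Apply Lemma \ref{horace} to $U$, to a union $Z$ of $v-\gamma$ general double points, and to $\gamma$ general points of $H$. The restriction of $U$ to $H$ is $C$, which has dimension $\gamma$, so (i) holds. Hypothesis (ii) is $(*)$. This ends the proof.
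\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{main}
Let $n\ge3$, and suppose that $V$ generates $6$-jets at some point. If
\begin{equation}\label{margin}
\frac{n+1}{i}\,h_i(V)\le N-\binom{n+6}{6}\qquad\text{for }1\le i\le n,
\end{equation}
then $V$ is regular. If instead $\frac{n+1}{i}h_i(V)>N+n$ for some $i$, then $V$ is not regular.
\end{theorem}

\begin{proof}
For the second claim take $s=\lceil N/(n+1)\rceil$. Then $h_i(V)>is$, so $V_s\ne0$ by \eqref{obvious}.

Assume \eqref{margin}, and let $P$ be a point at which $V$ generates $6$-jets. Put
\[
q=\binom{n+5}5,\qquad V'=V\cap\mathfrak m_P^6,\qquad V''=V\cap\mathfrak m_P^7 .
\]
Then $\dim V'=N-q$ and $\dim V''=N-\binom{n+6}6$. The numbers $h_i$ can only decrease on passing to a subspace, so \eqref{margin} shows that $V'$ and $V''$ are both balanced.

It is enough to consider the two integers $s$ obtained by rounding $N/(n+1)$ down and up. Since
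\[
\binom{n+5}6\ge n^2=\binom{n+1}2+\binom n2\ge\gamma+\binom n2,
\]
we have $N\ge\binom{n+6}{6}\ge q+\gamma$, and so $s\ge v$. Set
\[
t=s-v,\qquad r=N-(n+1)s,\qquad W=V_t,\qquad W'=W\cap V',\qquad W''=W\cap V''.
\]
Then $W'=(V')_t$ and $W''=(V'')_t$, while
\[
\dim V'-(n+1)t=r+\gamma,\qquad \dim V''-(n+1)t=r+\gamma-\binom{n+5}6 .
\]
We apply \eqref{under} to $V'$ and \eqref{over} to $V''$. Using $\binom n2\le\gamma\le\binom{n+5}6-\binom n2$, we obtain
\begin{equation}\label{two}
\dim W'\le\gamma+\max\{r,0\},\qquad \dim W''\le\max\{r,0\}.
\end{equation}

The remaining $v$ points will collide at $P$. Choose local analytic coordinates $z$ centered at $P$. Let $\gr W\subset\bigoplus_eR_e$ be the span of the lowest degree forms of the elements of $W$. Take a basis $f_l$ of $W$ whose lowest degree forms are a basis of $\gr W$, and let $o_l$ be the order of $f_l$ at $P$. As $\tau\to0$, the function $\tau^{-o_l}f_l(\tau z)$ tends to the lowest degree form of $f_l$, together with its derivatives. Consider the double points at $\tau z_1,\dots,\tau z_v$, with $z_1,\dots,z_v$ general and $\tau$ small. We see that $v$ general double points impose at least as many conditions on $W$ as on $\gr W$.

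Suppose that $r\le0$. By \eqref{two}, $W''=0$ and $\dim W'\le\gamma$. Hence $\gr W\subset R_{\le5}\oplus C$ for some $C\subset R_6$ of dimension $\gamma$. Proposition \ref{local} gives $V_s=W_v=0$.

Suppose that $r>0$. We have $\dim W\ge N-(n+1)t=q+\gamma+r$ and $\dim W/W'\le q$. By \eqref{two}, this forces
\[
\dim W=q+\gamma+r,\qquad\dim W/W'=q,\qquad\dim W'/W''\ge\gamma .
\]
Hence $\gr W\supset R_{\le5}\oplus C$ for some $C\subset R_6$ of dimension $\gamma$. By Proposition \ref{local}, the $v$ double points impose $q+\gamma$ conditions on $W$. So $\dim V_s=r$, as required.
\end{proof}

For spaces of monomials the numbers $h_i$ are combinatorial.

\begin{lemma}\label{toric}
Let $A\subset\ZZ^n$ be finite, and let $V$ be spanned by the monomials $x^a$, $a\in A$. For $1\le i\le n+1$, $h_i(V)$ is the largest number of points of $A$ on an affine subspace of dimension $i-1$.
\end{lemma}

\begin{proof}
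The rank of the span of the monomials $x^b$, $b\in B$, is the rank of the matrix with columns $(1,b)$. This is one more than the dimension of the affine span of $B$.

It remains to see that the maximum defining $h_i(V)$ is attained by a space spanned by monomials. Choose $w\in\ZZ^n$ whose scalar products with the points of $A$ are distinct, and let $\tau\in\CC^*$ act by $x_j\mapsto\tau^{w_j}x_j$. As $\tau\to0$, any subspace of $V$ tends to a subspace of the same dimension spanned by monomials. Having rank at most $i$ is a closed condition, preserved by this action.
\end{proof}

\begin{corol}\label{torcor}
Let $n\ge3$, and let $A\subset\ZZ^n$ be a finite set containing a translate of $\{e\in\NN^n:\sum e_i\le6\}$. Suppose that for each $j<n$ every affine subspace of dimension $j$ contains at most
\[
\frac{j+1}{n+1}\left(|A|-\binom{n+6}6\right)
\]
points of $A$. Then the projective toric variety defined by $A$ is not defective.
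\end{corol}

\begin{proof}
The span of the monomials generates $6$-jets at every point of the torus. Apply Lemma \ref{toric} and Theorem \ref{main}.
\end{proof}

\section{Weighted projective spaces}\label{weighted}

Fix weights $1=a_0\le a_1\le\dots\le a_n$ and write $c=a_n$. General points of $\PP(1,a_1,\dots,a_n)$ lie in the chart $\{x_0\ne0\}\simeq\CC^n$. On this chart the forms of degree $d$ become the span $V(d)$ of the monomials with exponents in
\[
A=\Big\{e\in\NN^n:\sum_{i=1}^na_ie_i\le d\Big\}.
\]
Recall that $N_j(d)$ is the number of monomials of degree $d$ in $x_0,\dots,x_j$. It is non-decreasing in $d$, and it is zero for $d<0$. Moreover
\begin{equation}\label{rec}
N_{j+1}(d)=\sum_{k\ge0}N_j(d-ka_{j+1}).
\end{equation}

We have
\begin{equation}\label{hw}
h_{j+1}(V(d))=N_j(d)\qquad\text{for }0\le j\le n.
\end{equation}
Indeed, an affine subspace of dimension $j$ projects injectively to some coordinate subspace of dimension $j$, and this projection maps $A$ into $A$. Among the coordinate subspaces of dimension $j$, the one given by the $j$ smallest weights $a_1,\dots,a_j$ contains the most points of $A$. So \eqref{hw} follows from Lemma \ref{toric}.

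\begin{theorem}\label{criterion}
Let $n\ge3$, and let
\[
\Delta=N_n(d)-\max_{0\le j<n}\frac{n+1}{j+1}N_j(d).
\]
If $d\ge6a_n$ and $\Delta\ge\binom{n+6}6$, then $V(d)$ is regular. If $\Delta<-n$, then $V(d)$ is not regular.
\end{theorem}

\begin{proof}
For $d\ge6a_n$ the space $V(d)$ contains all polynomials of ordinary degree at most $6$. The first claim follows from \eqref{hw} and Theorem \ref{main}. The second follows from \eqref{hw} and \eqref{obvious} with $s=\lceil N_n(d)/(n+1)\rceil$.
\end{proof}

To turn this into a bound on the degree we need two estimates that are uniform in the weights.

\begin{lemma}\label{growth}
Let $0\le j<n$.
\begin{enumerate}
\item[(i)] $N_{j+1}(d)\ge\dfrac{d}{(j+1)c}\,N_j(d)$.
\item[(ii)] Let $\eta>0$ and $d>c$, and suppose that $\theta=(1+\eta)c/(d-c)<1$. Then
\[
N_j(d-c)\ge\frac{\eta^2}{1+\eta+\eta^2}\,(1-\theta)^j\,N_j(d).
\]
\end{enumerate}
\end{lemma}

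\begin{proof}
(i) The exponents of $x_i$ in the monomials of degree $d$ in $x_0,\dots,x_j$ add up to $\sum_{k\ge1}N_j(d-ka_i)$. Adding the degrees of all these monomials, and using that $N_j$ is non-decreasing, we get
\begin{align*}
d\,N_j(d)&=\sum_{i=0}^ja_i\sum_{k\ge1}N_j(d-ka_i)\le(j+1)\sum_{w\ge0}N_j(d-w)\\
&\le(j+1)\,c\sum_{k\ge0}N_j(d-kc).
\end{align*}
By \eqref{rec}, the last sum is at most $N_{j+1}(d)$.

(ii) Take a monomial $x^e$ in $x_1,\dots,x_j$ of weighted degree at most $d$. Delete each of its $\sum e_i$ factors independently with probability $\theta$. We claim that the result has degree at most $d-c$ with probability at least $\kappa=\eta^2/(1+\eta+\eta^2)$.

This is clear if $x^e$ already has degree at most $d-c$. Otherwise the deleted degree has mean $M\ge(1+\eta)c$ and variance at most $cM$. By Cantelli's inequality, it is at least $c$ with probability at least
\[
\frac{(M-c)^2}{cM+(M-c)^2}\ge\kappa ,
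\]
which proves the claim.

On the other hand, for $b\in\NN$ we have
\[
\sum_{k\ge b}\binom kb(1-\theta)^b\theta^{k-b}=(1-\theta)^{-1}.
\]
So the probabilities of obtaining a given monomial, summed over all $e\in\NN^j$, add up to $(1-\theta)^{-j}$. Therefore $\kappa N_j(d)\le(1-\theta)^{-j}N_j(d-c)$.
\end{proof}

Recall that $\mu(n)$ is the least positive integer $m$ such that $V(d)$ is regular for all weights $1\le a_1\le\dots\le a_n$ and all $d\ge ma_n$.

\begin{theorem}\label{threshold}
For $n\ge3$,
\[
\frac{n-1}{\log(n+1)}<\mu(n)\le n+6 .
\]
Moreover $\mu(n)=(1+o(1))\,n/\log n$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Write $N_j=N_j(d)$. By Lemma \ref{growth}(i),
\begin{equation}\label{slopes}
\frac{N_j}{j+1}\le\frac{N_{j+1}}{j+2}
\end{equation}
whenever $d\ge(j+2)c$.

Let $d\ge(n+6)c$. Then \eqref{slopes} holds for all $j<n$, and Lemma \ref{growth}(i) gives
\[
\Delta=N_n-\frac{n+1}nN_{n-1}\ge\frac5{n+6}N_n .
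\]
Moreover
\[
N_n\ge\binom{2n+6}n=\binom{n+6}6\prod_{i=1}^n\Big(1+\frac n{6+i}\Big)\ge\Big(\frac43\Big)^n\binom{n+6}6\ge\frac{n+6}5\binom{n+6}6 .
\]
By Theorem \ref{criterion}, $V(d)$ is regular. Hence $\mu(n)\le n+6$.

For the lower bound, let $1\le m\le(n-1)/\log(n+1)$. Take $a_1=\dots=a_{n-1}=1$ and $d=mc$, and let $c\to\infty$. By \eqref{rec},
\[
\frac{N_n}{N_{n-1}}\longrightarrow\sum_{k=0}^m\Big(1-\frac km\Big)^{n-1}<\frac1{1-e^{-(n-1)/m}}\le\frac{n+1}n .
\]
So $\Delta\to-\infty$, and $V(d)$ is not regular for large $c$. Thus $\mu(n)>m$.

Finally fix $\eta>0$ and put $m=\lceil(1+\eta)^2n/\log n\rceil+1$. Let $n$ be large in terms of $\eta$, so that in particular $8\le m\le n$, and let $d\ge mc$. In Lemma \ref{growth}(ii) we have $\theta\le\log n/((1+\eta)n)$. Hence $(1-\theta)^n\ge\frac12n^{-1/(1+\eta)}$. Since $m\ge n/\log n$, for large $n$ we obtain
\[
N_j(d-c)\ge N_j/m\qquad\text{for all }j<n .
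\]
By \eqref{rec}, $N_{j+1}\ge(1+1/m)N_j$. This proves \eqref{slopes} for $j+1\ge m$, and we already know it for $j+2\le m$. Therefore
\[
\Delta=N_n-\frac{n+1}nN_{n-1}=\Big(N_{n-1}(d-c)-\frac{N_{n-1}}n\Big)+N_n(d-2c)\ge N_n(6c)\ge\binom{n+6}6 .
\]
By Theorem \ref{criterion}, $\mu(n)\le m$. As $\eta$ is arbitrary, the asymptotic formula follows.
\end{proof}

We now turn to planes, where every degree can be treated.

\begin{theorem}\label{planes}
Consider $\PP(1,b,c)$ with $b\le c$, and put
\[
\ell_k=\max\{-1,\lfloor(d-kc)/b\rfloor\}.
\]
Then $s$ general double points fail to impose the expected number of conditions in degree $d$ exactly in the following cases:
\begin{enumerate}
\item[(a)] $d<2c$ and $\ell_1+1<s\le\ell_0/2$;
\item[(b)] $2c\le d<3c$, both $\ell_0$ and $\ell_2$ are even, and $s=\ell_1+1$;
\item[(c)] $4c\le d<5b$ and $s=5$.
\end{enumerate}
In particular $\mu(2)=5$.
\end{theorem}

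\begin{proof}
The elements of $V=V(d)$ are the polynomials $\sum_kf_k(x)y^k$ with $\deg f_k\le\ell_k$. By \eqref{hw}, $h_2(V)=\ell_0+1$. So case (ii) of Theorem \ref{surfaces} requires
\begin{equation}\label{cone}
N-\ell_0-1<s\le\ell_0/2 .
\end{equation}
Note also that every curve on a $2$-Veronese embedding has even degree.

Suppose that $d<2c$, so that $V$ consists of the polynomials $f_0+yf_1$. If $s\ge\ell_1+1$, the derivatives with respect to $y$ force $f_1=0$. Hence $\dim V_s=\max\{0,\ell_0+1-2s\}$, and this exceeds the expected value exactly in case (a). If $1\le s\le\ell_1$, then $X$ is a surface covered by lines, so case (i) of Theorem \ref{surfaces} cannot occur. Neither $s$ nor any smaller number satisfies \eqref{cone}. So $V_s$ has the expected dimension.

From now on let $d\ge2c$. Then $\ell_0\le2\ell_1+1$ and $N-\ell_0-1\ge\ell_1+2$, so \eqref{cone} is impossible. If $V$ is not regular, the least failing $s$ therefore equals $N/3$, and $X$ is the $2$-Veronese embedding of a surface $Y$ of minimal degree. In that case $V_{s-1}$ has dimension $3$, hence rank at least $2$. So $\dim V_s=1$, and no other value of $s$ fails.

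Let $2c\le d<3c$. The integer $\delta=\ell_0+\ell_2-2\ell_1$ lies in $\{-1,0,1\}$, and $N=3(\ell_1+1)+\delta$. If $V$ is not regular, then $3$ divides $N$, so $\delta=0$. The line $y=0$ maps to a curve of degree $\ell_0>0$ on $X$. Hence $\ell_0$ is even, and so is $\ell_2$.

Conversely, if $\ell_0$ and $\ell_2$ are even, then $\delta=0$. The polynomials $g_0+yg_1$ with $\deg g_0\le\ell_0/2$ and $\deg g_1\le\ell_2/2$ form a space of dimension $\ell_1+2$. A nonzero one vanishes at any $\ell_1+1=N/3$ given points, and its square lies in $V$. This is case (b).

Let $d\ge3c$, and suppose that $V$ is not regular. Since $V$ generates $3$-jets at every point of $\CC^2$, the surface $X$ is not covered by conics. So $Y$ is not covered by lines. The only such surface of minimal degree is the Veronese surface. Hence $N=15$, and $V$ generates $4$-jets at a general point. As $V$ is invariant under translations, it generates $4$-jets at the origin. Being spanned by monomials, it is then the space of polynomials of ordinary degree at most $4$. This happens exactly when $4c\le d<5b$. In that case the square of the conic through five points gives exception (c).
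\end{proof}

\begin{rem}
For $(b,c)=(2,3)$ none of (a), (b), (c) occurs, which recovers the theorem of \cite{RZ} on $\PP(1,2,3)$. For $b=c=1$ and $d\ge2$ we get the two classical exceptions $(d,s)=(2,2)$ and $(4,5)$.
\end{rem}

\begin{rem}\label{left}
For $n\ge3$, Theorem \ref{criterion} leaves regularity undecided only when $\Delta\ge-n$ and either $d<6a_n$ or $\Delta<\binom{n+6}6$. We do not classify the exceptions in these ranges. However, Corollary \ref{approx} and \eqref{hw} show that for all weights and all degrees
\[
\dim V(d)_s=\max\Big\{0,\ \max_{0\le j\le n}\big(N_j(d)-(j+1)s\big)\Big\}
\]
for all but at most $n+1$ values of $s$.
\end{rem}

\begin{rem}
If no weight equals $1$, the exponents of the monomials of degree $d$ still lie in a coset of a lattice of rank $n$. Corollary \ref{torcor} can then be applied to this set, written in any basis of the lattice, although \eqref{hw} need no longer hold.
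\end{rem}

\end{document}
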